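\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\CH{{\mathcal H}}
\def\sP{{\mathsf P}}
\def\sQ{{\mathsf Q}}

\begin{document}

\title{Orthogonal structure on a wedge by division at the corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonal basis of Olver and Xu for Jacobi weight functions on a wedge is
derived, with all of its constants, from a single integral evaluated by
Rodrigues' formula. The orthogonality is traced to division by a linear factor
that vanishes at the corner, and this yields a basis for any two weight
functions. The convergence theorems for the Fourier orthogonal expansions are
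deduced from the same division and the least squares property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the union of two non-collinear segments that meet at an
endpoint. In suitable affine coordinates,
$$
  \Omega=\{(x,1):0\le x\le 1\}\cup\{(1,y):0\le y\le 1\},
$$
and the corner is $(1,1)$. Two weight functions $w_1,w_2$ on $[0,1]$ give rise to
the bilinear form
\begin{equation}\label{eq:ipd}
  \la f,g\ra=\int_0^1 f(x,1)g(x,1)w_1(x)\,dx+\int_0^1 f(1,y)g(1,y)w_2(y)\,dy .
\end{equation}

Orthogonal polynomials for \eqref{eq:ipd} were introduced by Olver and Xu
\cite{OX}, who used them on the boundary of a square and, in \cite{OX2}, on two
intersecting lines. If $w_1=w_2$, a basis can be read off from symmetry. The
main theorem of \cite{OX}, Theorem 2.7 in the arXiv numbering that we follow,
gives a basis for the Jacobi weights $x^\a(1-x)^\g$ and $y^\b(1-y)^\g$, where
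the symmetry is lost. Its proof, the only one that we are aware of, combines a
contiguous relation with a connection formula to expand one family of Jacobi
polynomials in another, evaluates the resulting mixed integrals in three cases,
and then tests the proposed polynomials against each other. The accompanying
convergence theorem is obtained by estimating the Fourier coefficients in
Parseval's identity.

We show that these computations can be avoided. The two sides of $\Omega$
interact only through the value at the corner, so it is natural to write a
function on either side as $p(x)=p(1)+(1-x)q(x)$. In
\S\ref{sec:OP} and \S\ref{sec:Fourier} this leads to
\begin{itemize}
\item the main theorem of \cite{OX}, for all parameters and with all constants,
  from one integral (Lemma~\ref{lem:key} and Theorem~\ref{thm:Jacobi});
\item a basis for arbitrary $w_1$ and $w_2$, which contains both bases of
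  \cite{OX} (Theorem~\ref{thm:general});
\item an error bound with constant $1$ for arbitrary $w_1$ and $w_2$
  (Theorem~\ref{thm:bound}), and the convergence theorems on the wedge in
  \cite{OX} (Theorems~\ref{thm:equal} and~\ref{thm:JacobiConv}).
\end{itemize}
The proof of the main theorem ends in \S\ref{sec:Jacobi} and uses nothing that
comes after it. No result of \cite{OX} is assumed.

The tools are classical. The integration by parts in Lemma~\ref{lem:key} is the
one used for Jacobi functions of the second kind \cite[\S4.61]{Sz}, and division
at an endpoint is familiar from kernel polynomials \cite[\S3.1]{Sz} and
Gauss--Radau quadrature. The polynomials in Theorem~\ref{thm:Jacobi} and the
auxiliary functions $f_e,f_o,g_1,g_2$ in \S\ref{sec:Fourier} are due to Olver
and Xu.

\section{Orthogonal polynomials on a wedge}\label{sec:OP}

\subsection{Polynomials on a wedge}
A weight function is a nonnegative integrable function on $[0,1]$ with positive
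integral. We write $\Pi_n$ and $\Pi_n^2$ for the polynomials of degree at most
$n$ in one and in two variables, with $\Pi_{-1}=\{0\}$. For $f$ on $\Omega$, put
$$
  f_1(x)=f(x,1),\qquad f_2(x)=f(1,x).
$$
Polynomials that agree on $\Omega$, that is, modulo $(1-x)(1-y)$, are identified.

If $f\in\Pi_n^2$, then $f_1,f_2\in\Pi_n$ and $f_1(1)=f_2(1)$. Conversely, each
such pair comes from $f(x,y)=f_1(x)+f_2(y)-f_1(1)$. Thus $\Pi_n^2$ has dimension
$2n+1$ on $\Omega$, and \eqref{eq:ipd} is an inner product on it. For $n\ge1$,
the space $\CH_n$ of orthogonal polynomials of degree $n$ is the orthogonal
complement of $\Pi_{n-1}^2$ in $\Pi_n^2$, so that $\dim\CH_n=2$. The space
$\CH_0$ consists of the constants.

\subsection{Orthogonal structure for Jacobi weight functions}\label{sec:Jacobi}
Let $\a,\b,\g>-1$ and $\s>0$. Let $w_{\a,\g}(x)=x^\a(1-x)^\g$ and
$c_{\a,\g}=1/\int_0^1w_{\a,\g}(x)\,dx$. In this subsection
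\begin{equation}\label{eq:weights}
  w_1=c_{\a,\g}w_{\a,\g},\qquad w_2=\s c_{\b,\g}w_{\b,\g}.
\end{equation}
With $(a)_n=a(a+1)\cdots(a+n-1)$, the beta integral reads
\begin{equation}\label{eq:beta}
  c_{\a,\g}\int_0^1x^i(1-x)^jw_{\a,\g}(x)\,dx
   =\frac{(\a+1)_i(\g+1)_j}{(\a+\g+2)_{i+j}} .
\end{equation}
The shifted Jacobi polynomial $J_n^{\a,\g}(x):=P_n^{(\g,\a)}(2x-1)$ is
orthogonal to $\Pi_{n-1}$ with respect to $w_{\a,\g}$, and it satisfies
\begin{gather}
  w_{\a,\g}(x)J_n^{\a,\g}(x)=\frac{(-1)^n}{n!}\frac{d^n}{dx^n}
     \left[x^{n+\a}(1-x)^{n+\g}\right], \label{eq:Rodrigues}\\
  J_n^{\a,\g}(1)=\binom{n+\g}{n},\qquad
  J_n^{\a,\g}(x)=\frac{(n+\a+\g+1)_n}{n!}\,x^n+\cdots, \label{eq:lead}\\
  h_n^{\a,\g}:=c_{\a,\g}\int_0^1\big[J_n^{\a,\g}\big]^2w_{\a,\g}\,dx
   =\frac{(\a+1)_n(\g+1)_n(n+\a+\g+1)}{n!\,(\a+\g+2)_n(2n+\a+\g+1)},
   \label{eq:norm}
\end{gather}
where $h_0^{\a,\g}=1$; see \cite[(4.3.1), (4.1.1), (4.21.6), (4.3.3)]{Sz}. For
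$n\ge1$, define
$$
  U_n^{\a,\g}(x):=\frac{(\a+\g+2)_n}{(\a+1)_{n-1}}\,(1-x)J_{n-1}^{\a,\g+2}(x).
$$

\begin{lem}\label{lem:key}
Let $n\ge1$ and $p\in\Pi_n$, and let $\ell$ be the coefficient of $x^n$ in $p$.
Then
$$
  c_{\a,\g}\int_0^1p(x)U_n^{\a,\g}(x)w_{\a,\g}(x)\,dx
   =(\g+1)\,p(1)-\frac{(\g+1)_{n+1}}{(n+\a+\g+2)_n}\,\ell .
$$
\end{lem}

\begin{proof}
Division by $1-x$ gives
$$
  r(x):=\frac{p(x)}{1-x}=\frac{p(1)}{1-x}-\ell x^{n-1}+q(x),\qquad q\in\Pi_{n-2}.
$$
Let $F(x)=x^{n+\a-1}(1-x)^{n+\g+1}$. By \eqref{eq:Rodrigues} and $n-1$
integrations by parts,
\begin{align*}
  \int_0^1p(x)(1-x)J_{n-1}^{\a,\g+2}(x)w_{\a,\g}(x)\,dx
   &=\frac{(-1)^{n-1}}{(n-1)!}\int_0^1r(x)F^{(n-1)}(x)\,dx\\
   &=\int_0^1\left[\frac{p(1)}{(1-x)^n}-\ell\right]F(x)\,dx .
\end{align*}
The boundary terms $r^{(j)}F^{(n-2-j)}$, $0\le j\le n-2$, vanish, since they are
$O(x^{\a+1})$ at $0$ and $O((1-x)^{\g+2})$ at $1$. By \eqref{eq:beta}, the last
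integral multiplied by $c_{\a,\g}$ equals
$$
  (\a+1)_{n-1}\left[\frac{\g+1}{(\a+\g+2)_n}\,p(1)
     -\frac{(\g+1)_{n+1}}{(\a+\g+2)_{2n}}\,\ell\right].
$$
Multiplying by $(\a+\g+2)_n/(\a+1)_{n-1}$ gives the lemma.
\end{proof}

The term $(\g+1)p(1)$ does not involve $\a$, so it cancels between the two sides
of the wedge. This gives \cite[Theorem 2.7]{OX}.

\begin{thm}\label{thm:Jacobi}
Let $P_0=1$ and, for $n\ge1$, let
\begin{align*}
  P_n(x,y)&=J_n^{\a,\g}(x)+J_n^{\b,\g}(y)-\binom{n+\g}{n},\\
  Q_n(x,y)&=U_n^{\a,\g}(x)-\s^{-1}U_n^{\b,\g}(y).
\end{align*}
For the weights \eqref{eq:weights} and $n\ge1$, the polynomials $P_n,Q_n$ form a
basis of $\CH_n$, and
\begin{align*}
  \la P_n,Q_n\ra&=\frac{(\b-\a)(\g+1)_{n+1}}
      {(2n+\a+\g+1)(2n+\b+\g+1)(n-1)!},\\
  \la P_n,P_n\ra&=h_n^{\a,\g}+\s h_n^{\b,\g},\\
  \la Q_n,Q_n\ra&=
   \frac{(\g+1)_2(\a+\g+2)_n^2}{(\a+\g+2)_2(\a+1)_{n-1}^2}\,h_{n-1}^{\a,\g+2}
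   +\s^{-1}\frac{(\g+1)_2(\b+\g+2)_n^2}{(\b+\g+2)_2(\b+1)_{n-1}^2}\,
     h_{n-1}^{\b,\g+2}.
\end{align*}
In particular, $P_n$ is orthogonal to $Q_n$ exactly when $\a=\b$.
\end{thm}

\begin{proof}
On the two sides of $\Omega$, $P_n$ restricts to $J_n^{\a,\g}$ and
$J_n^{\b,\g}$, and $Q_n$ restricts to $U_n^{\a,\g}$ and $-\s^{-1}U_n^{\b,\g}$.
Hence $P_n\in\CH_n$, and both norms follow from the definition of $h_n^{\a,\g}$
and the identity $c_{\a,\g}/c_{\a,\g+2}=(\g+1)_2/(\a+\g+2)_2$.

Let $f\in\Pi_n^2$ and let $\ell_i$ be the coefficient of $x^n$ in $f_i$. Since
$f_1(1)=f_2(1)$, the lemma gives
\begin{equation}\label{eq:fQ}
  \la f,Q_n\ra=(\g+1)_{n+1}\left[\frac{\ell_2}{(n+\b+\g+2)_n}
       -\frac{\ell_1}{(n+\a+\g+2)_n}\right].
\end{equation}
This is zero if $f\in\Pi_{n-1}^2$, so $Q_n\in\CH_n$. For $f=P_n$, by
\eqref{eq:lead},
$$
  \frac{\ell_1}{(n+\a+\g+2)_n}=\frac1{n!}\left(1-\frac{n}{2n+\a+\g+1}\right),
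$$
and likewise for $\ell_2$ with $\b$ in place of $\a$. Then \eqref{eq:fQ} is the
stated value of $\la P_n,Q_n\ra$. Finally, $P_n$ and $Q_n$ are linearly
independent, because $Q_n\ne0$ vanishes at the corner and $P_n$ does not.
\end{proof}

One Gram--Schmidt step produces the mutually orthogonal basis of
\cite[Corollary 2.8]{OX}.

\begin{cor}
Let $R_n=Q_n-\frac{\la P_n,Q_n\ra}{\la P_n,P_n\ra}P_n$. Then $\{P_n,R_n\}$ is an
orthogonal basis of $\CH_n$, and
$\la R_n,R_n\ra=\la Q_n,Q_n\ra-\la P_n,Q_n\ra^2/\la P_n,P_n\ra$.
\end{cor}

\subsection{Orthogonal structure for arbitrary weight functions}
Rodrigues' formula was needed only for the constants, as we now show. Let
$p_n(w)$ be an orthogonal polynomial of degree $n$ for a weight function $w$,
and let $h_n(w)$ be its squared norm in $L^2(w)$. Its zeros lie in $(0,1)$
\cite[Theorem 3.3.1]{Sz}, so $p_n(w;1)\ne0$. Put $\phi(x)=(1-x)^2$ and, for
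$n\ge1$,
$$
  u_n(w;x)=(1-x)p_{n-1}(\phi w;x),\qquad m_n(w)=\int_0^1u_n(w;x)w(x)\,dx .
$$

\begin{thm}\label{thm:general}
Let $w_1,w_2$ be any weight functions and $n\ge1$. Then $m_n(w_i)\ne0$, and a
basis of $\CH_n$ is given by
$$
  \sP_n(x,y)=\frac{p_n(w_1;x)}{p_n(w_1;1)}+\frac{p_n(w_2;y)}{p_n(w_2;1)}-1,
  \qquad
  \sQ_n(x,y)=\frac{u_n(w_1;x)}{m_n(w_1)}-\frac{u_n(w_2;y)}{m_n(w_2)} .
$$
If $w_1=w_2=w$, then $\la\sP_n,\sQ_n\ra=0$ and
$$
  \la\sP_n,\sP_n\ra=\frac{2h_n(w)}{p_n(w;1)^2},\qquad
  \la\sQ_n,\sQ_n\ra=\frac{2h_{n-1}(\phi w)}{m_n(w)^2}.
$$
\end{thm}

\begin{proof}
Write $p\in\Pi_{n-1}$ as $p(1)+(1-x)q$ with $q\in\Pi_{n-2}$. As $q$ is
orthogonal to $p_{n-1}(\phi w)$ in $L^2(\phi w)$,
\begin{equation}\label{eq:reproduce}
  \int_0^1p(x)u_n(w;x)w(x)\,dx=m_n(w)\,p(1).
\end{equation}
If $m_n(w)$ were zero, $u_n(w)$ would be a nonzero multiple of $p_n(w)$ that
vanishes at $1$, which is impossible. For $f\in\Pi_{n-1}^2$,
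\eqref{eq:reproduce} gives $\la f,\sQ_n\ra=f_1(1)-f_2(1)=0$. Also
$\la f,\sP_n\ra=0$, since $\sP_n$ restricts to a multiple of $p_n(w_i)$ on the
$i$-th side. Independence follows from the values at the corner, as before. If
$w_1=w_2$, the two restrictions of $\sP_n$ are equal and those of $\sQ_n$ are
opposite, which gives the remaining formulas.
\end{proof}

Up to normalization, the case $w_1=w_2$ is \cite[Theorem 2.2]{OX}. For the
weights \eqref{eq:weights}, we have $P_n=\binom{n+\g}{n}\sP_n$ and, by
Lemma~\ref{lem:key} with $p=1$, $Q_n=(\g+1)\sQ_n$.

\section{Fourier orthogonal expansions}\label{sec:Fourier}

Let $L^2(\Omega)$ consist of the functions $f$ on $\Omega$ with
$f_i\in L^2(w_i)$, normed by $\|f\|=\la f,f\ra^{1/2}$. In any orthogonal bases
of $\CH_0,\CH_1,\ldots$, the $n$-th partial sum $S_nf$ of the Fourier orthogonal
expansion is the orthogonal projection of $f$ onto $\Pi_n^2$. Hence it is the
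unique minimizer of $\|f-q\|$ over $q\in\Pi_n^2$, and this is the only property
of $S_n$ that we use.

In one variable, let $\|\cdot\|_w$ be the norm of $L^2(w)$, let $s_n(w;g)$ be
the orthogonal projection of $g$ onto $\Pi_n$, so that $s_{-1}=0$, and let
$$
  E_n(w;g)=\|g-s_n(w;g)\|_w .
$$
Then $E_n(w;\cdot)$ is a seminorm that vanishes on $\Pi_n$ and is bounded by
$\|\cdot\|_w$. Moreover, $E_n(w;g)\to0$ as $n\to\infty$, by the density of
polynomials in $L^2(w)$.

\subsection{Expansions for equal weight functions}
The following is \cite[Theorem 2.4 and Corollary 2.5]{OX}, proved there by means
of reproducing kernels.

\begin{thm}\label{thm:equal}
Let $w_1=w_2=w$ and $f\in L^2(\Omega)$. Put $f_e=(f_1+f_2)/2$ and
$f_o=(f_1-f_2)/(2(1-x))$. Then
\begin{align*}
  S_nf(x,1)&=s_n(w;f_e)(x)+(1-x)s_{n-1}(\phi w;f_o)(x),\\
  S_nf(1,x)&=s_n(w;f_e)(x)-(1-x)s_{n-1}(\phi w;f_o)(x),\\
  \|f-S_nf\|^2&=2E_n(w;f_e)^2+2E_{n-1}(\phi w;f_o)^2 .
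\end{align*}
In particular, pointwise or uniform convergence of the expansions of $f_e$ and
$f_o$ carries over to that of $f$.
\end{thm}

\begin{proof}
Since $f_1=f_e+(1-x)f_o$ and $f_2=f_e-(1-x)f_o$,
$$
  \|f-q\|^2=2\|f_e-q_e\|_w^2+2\|f_o-q_o\|_{\phi w}^2 .
$$
As $q$ runs through $\Pi_n^2$, the pair $(q_e,q_o)$ runs through
$\Pi_n\times\Pi_{n-1}$. The two terms can therefore be minimized separately.
\end{proof}

\subsection{Expansions for arbitrary weight functions}
For $f\in L^2(\Omega)$ with $f(1,1)$ finite, define $g_i\in L^2(\phi w_i)$ by
$$
  f_i(x)=f(1,1)+(1-x)g_i(x),\qquad i=1,2 .
$$

\begin{thm}\label{thm:bound}
For any weight functions $w_1,w_2$ and $n\ge0$,
$$
  \|f-S_nf\|^2\le E_{n-1}(\phi w_1;g_1)^2+E_{n-1}(\phi w_2;g_2)^2 .
$$
In particular, $S_nf\to f$ in $L^2(\Omega)$.
\end{thm}

\begin{proof}
The right-hand side is $\|f-q\|^2$ for the polynomial
$$
  q(x,y)=f(1,1)+(1-x)s_{n-1}(\phi w_1;g_1)(x)+(1-y)s_{n-1}(\phi w_2;g_2)(y),
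$$
which belongs to $\Pi_n^2$.
\end{proof}

\subsection{Expansions for Jacobi weight functions}
The estimate in \cite[Theorem 2.9]{OX} involves $E_n$ rather than $E_{n-1}$. To
recover it in full, we raise the index by one.

\begin{thm}\label{thm:JacobiConv}
For the weights \eqref{eq:weights} and $n\ge0$,
$$
  \|f-S_nf\|\le(1+\rho)\sum_{i=1}^2\big[E_n(w_i;f_i)+E_n(\phi w_i;g_i)\big],
$$
where $\rho^2=(\g+2)\big(1+\frac{\g+1}{1+\min\{\a,\b\}}\big)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:bound}, it suffices to prove that
\begin{equation}\label{eq:shift}
  E_{n-1}(\phi w_i;g_i)\le\rho\,E_n(w_i;f_i)+(1+\rho)E_n(\phi w_i;g_i).
\end{equation}
Take $i=1$ and write $w=w_1$; for $i=2$ replace $\a$ by $\b$, the factor $\s$
being common to all norms. Let $u=(1-x)J_n^{\a,\g+2}$. Comparing leading
coefficients,
$$
  u-s_n(w;u)=-\frac{n+1}{n+\a+\g+2}\,J_{n+1}^{\a,\g},
$$
so that, by \eqref{eq:norm},
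\begin{align*}
  \frac{\|u\|_w^2}{E_n(w;u)^2}
  &=\frac{(\g+1)_2}{(\a+\g+2)_2}\,\frac{(n+\a+\g+2)^2}{(n+1)^2}\,
      \frac{h_n^{\a,\g+2}}{h_{n+1}^{\a,\g}}\\
  &=\Big(1+\frac{\g+1}{n+1}\Big)\Big(1+\frac{\g+1}{n+\a+1}\Big)\le\rho^2 .
\end{align*}
Let $r_k=(1-x)\big(g_1-s_k(\phi w;g_1)\big)$, so that
$\|r_k\|_w=E_k(\phi w;g_1)$. The difference $r_{n-1}-r_n$ is a constant multiple
of $u$, and $f_1-r_{n-1}\in\Pi_n$. Consequently,
$$
  \|r_{n-1}-r_n\|_w\le\rho\,E_n(w;r_{n-1}-r_n)
   \le\rho\big(E_n(w;f_1)+\|r_n\|_w\big),
$$
and \eqref{eq:shift} follows from the triangle inequality.
\end{proof}

The weights $w_1,w_2,\phi w_1,\phi w_2$ are constant multiples of
$w_{\a,\g},w_{\b,\g},w_{\a,\g+2},w_{\b,\g+2}$. Thus the four terms above are the
four Fourier--Jacobi errors in \cite[Theorem 2.9]{OX}, up to normalization
constants that include the fixed parameter $\s$.

\section{Conclusion}

The orthogonality of the Olver--Xu basis comes from the fact that
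$u_n(w)/m_n(w)$ represents evaluation at the corner on $\Pi_{n-1}$, whatever the
weight function. For Jacobi weights, one integral supplies both this fact and
the constants. The results of \cite{OX} on the boundary of a square are deduced
there from those on the wedge by parity, and we have nothing to add to that
step.

\end{document}
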